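\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Order-one interface free energies in $p$-spin glass models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-loop replica calculation found the free energy difference between periodic and anti-periodic boundary conditions to be exponentially small in the phase with one-step replica symmetry breaking (1RSB). We prove that in the phase described by that saddle point the difference contains an independent, universal part of variance $(\pi^2/3)(m^{-2}-1)T^2$, where $m$ is the Parisi parameter. The hypotheses are verified for lattice mixed $p$-spin models as the number $M$ of spins per site tends to infinity. In the random-energy limit in $d\ge3$ this part is the whole answer, up to sizes exponentially large in $M$. We also prove that exponential decay is incompatible with spin-glass long-range order in any dimension. The interface argument against the 1RSB phase therefore fails.
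\end{abstract}

\maketitle

Mean-field $p$-spin glasses freeze at a Kauzmann temperature $T_K$ into a phase with one-step replica symmetry breaking (1RSB). A few unrelated states then carry the Gibbs measure, and two replicas fall into different states with probability $m<1$, the Parisi parameter. This phase is the ideal glass of the random first-order theory of structural glasses \cite{KTW}. Its fate in finite dimensions is disputed. Simulations with few spins per site show little trace of it \cite{PPR}, while effective theories favor it when each site carries many spins \cite{BCTT}.

Moore \cite{Moore} approached the question through the interface free energy $\delta F$. This is the root mean square change in free energy when periodic (P) boundary conditions are replaced by anti-periodic (AP) ones in one direction. Following Ref.~\cite{AMY}, he expanded to one loop about the 1RSB saddle point and obtained $\delta F\sim e^{-L/2\xi}$ for a system of length $L$. He inferred that large reversed droplets are free, and that they destroy the phase. The argument is still in use \cite{YM}.

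We shall show that the exponential law is incorrect below $T_K$. The expansion misses a term which does not decay with $L$, and whose distribution we find exactly. Our arguments use neither analytic continuation in the number of replicas nor a loop expansion.

Rigorous information on $\delta F$ has consisted mainly of the upper bound $\delta F^2\le CL^{d-1}$ \cite{CGG,WZC}, and Ref.~\cite{WZC} lists a lower bound at low temperature as open. The lower bound of Arguin, Newman, Stein and Wehr \cite{ANSW} concerns a different quantity, the free energy difference between infinite-volume states inside a window. The replica calculations of Ref.~\cite{Franz} treat interfaces between regions of different overlap. It is classical that the partition function of the random energy model fluctuates by a stable factor of order one \cite{REM}. What is new here is that such a fluctuation survives, as an independent summand, in the difference between two boundary conditions of a short-range model. The two free energies are strongly correlated, and each fluctuates by far more than their difference.

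Consider a $d$-dimensional torus of side $L\ge3$, with $N=L^d$ sites and $M$ Ising spins per site. The energy is $-U$, where
\begin{equation}
U=\sum_X v_XJ_X\tau_X .
\end{equation}
Here $X$ runs over a list of local monomials $\sigma_X$ of even degree, repetitions being allowed. The $v_X$ are positive constants and the $J_X$ are independent standard Gaussians. In the P system $\tau_X=\sigma_X$. In the AP system $\tau_X=\epsilon_X\sigma_X$, where $\epsilon_X=-1$ if $X$ straddles a fixed plane, the seam, with an odd number of spins on each side, and $\epsilon_X=1$ otherwise. The Edwards-Anderson model is included. Writing $\E$ for the disorder average and $\beta=1/T$, put
\begin{equation}
\Delta=\ln\frac{Z_P}{Z_{AP}},\qquad \delta^2=\E\Delta^2=(\beta\,\delta F)^2 .
\end{equation}
The two systems have the same law, so $\E\Delta=0$.

Let $K=\sum_Xv_X^2$ and $b=\beta\sqrt K$. The link overlap of two replicas is $K^{-1}\sum_Xv_X^2\tau_X\tau_X'$. We denote it by $R$ when both are periodic, and by $R^\times$ when one is periodic and one is anti-periodic. Their means are $\rho=\E\langle R\rangle$ and $\rho_\times=\E\langle R^\times\rangle$, and $w^2$ is the sample-to-sample variance of $\langle R\rangle$. There are five results.

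(A) \emph{In every such model, at every size and temperature,}
\begin{equation}
\delta\ \ge\ \frac{\rho-\rho_\times}{w+1/b}. \label{A}
\end{equation}
Since $w\le1$, the interface free energy stays away from zero if the change of boundary condition lowers the mean overlap by a finite amount. No pattern of replica symmetry breaking is assumed.

(B) \emph{Take any sequence of systems with $b\to\infty$. Suppose that $R$ tends in law to a variable equal to $R_0$ with probability $m\in(0,1)$ and to $R_1>R_0$ otherwise, and that $R^\times\to R_0$ in probability. Then every subsequential limit in law of $\Delta$ has the form $\Lambda+Y$, with $Y$ independent of $\Lambda$ and}
\begin{equation}
\E e^{i\lambda\Lambda}=\frac{\sinh\pi\lambda}{m\sinh(\pi\lambda/m)} . \label{chi}
\end{equation}
\emph{In particular,}
\begin{equation}
\liminf\delta^2\ \ge\ \frac{\pi^2}{3}\Big(\frac1{m^2}-1\Big). \label{B}
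\end{equation}
These hypotheses describe the saddle point of Ref.~\cite{Moore}, which has 1RSB within each sector and no order between the sectors. They allow $L\to\infty$ at fixed $M$. The variable $\Lambda$ is the logarithm of the ratio of two independent positive $m$-stable variables. Its density is $\sin\pi m/[2\pi(\cosh m\Lambda+\cos\pi m)]$ \cite{Lamperti}.

The hypotheses can be proved in the limit where a loop expansion is meant to apply. Put on each nearest-neighbor bond $xy$ an independent mean-field mixed $p$-spin Hamiltonian for the $2M$ spins at its ends, with all index tuples included. Normalize it so that the periodic $U$ has covariance
\begin{equation}
C_0=\frac Md\sum_{xy}f\Big(\frac{q_x+q_y}2\Big),\qquad f(q)=\sum_pc_p^2q^p . \label{Mp}
\end{equation}
Here $q_x=\sigma_x\cdot\sigma_x'/M$, and the second sum is over finitely many even $p\ge2$. Let $\mu$ be the Parisi measure of the fully connected model with mixture $f$, and let $\rho_*=\int f\,d\mu/f(1)$. This is positive throughout the mean-field glass phase.

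(C) \emph{For any fixed $d$, $L$ and $T>0$,}
\begin{equation}
\liminf_{M\to\infty}\delta^2\ \ge\ \frac{\rho_*}{1-\rho_*}. \label{C}
\end{equation}
\emph{Suppose also that at least three of the $c_p$ are nonzero, and that $\mu$ has mass $m\in(0,1)$ at $0$ and mass $1-m$ at some $q_1>0$. Then the conclusions of} (B) \emph{hold as $M\to\infty$.}

Neither bound depends on $L$. The constant in Eq.~(\ref{B}) is optimal, as the limit $p\to\infty$ shows. In that limit each bond has a table of standard Gaussian energies, independent apart from the symmetry $J_e(\sigma_x,\sigma_y)=J_e(-\sigma_x,-\sigma_y)$. Equivalently, every even monomial on a bond occurs with $v_X^2=2^{1-2M}$. This is the lattice random energy model of Ref.~\cite{CFP} with time-reversal symmetry imposed. Set $T_K=(2M\ln2/d)^{-1/2}$.

(D) \emph{For $d\ge3$ there is $c>0$ such that the following holds in this model as $M\to\infty$ with $3\le L\le e^{cM}$. If $T=mT_K$ with $m\in(0,1)$ fixed, then $\Delta\to\Lambda$ in law and}
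\begin{equation}
\delta^2\to\frac{\pi^2}{3}\Big(\frac1{m^2}-1\Big). \label{D}
\end{equation}
\emph{If $T=T_K$, then $\delta\ge c'(ML^d)^{-1/4}$ for a constant $c'>0$.}

The last result needs no assumption about $R^\times$ or about replica symmetry. Fix a translation-invariant model and $T>0$, and let $L\to\infty$. Choose one spin $S_x$ at each site, and assume that $S_xS_y$ is one of the terms on every bond. This holds in all the models above.

(E) \emph{Suppose that there is spin-glass long-range order, in the sense that $\E\langle S_xS_y\rangle_P^2\to\kappa>0$ uniformly over $|x-y|\ge\varepsilon L$, for each $\varepsilon>0$. Then $\delta\ge e^{-o(L)}$.}

We begin the proofs with a concentration estimate. Draw the couplings, and then draw a periodic configuration from the Gibbs measure. Because $Z_P$ is gauge invariant, the variables $\tilde J_X=J_X\tau_X$ have a conditional density, given the configuration, proportional to
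\[
\exp\Big[-\tfrac12|\tilde J|^2+\beta\sum_Xv_X\tilde J_X-\ln Z_P(\tilde J)\Big].
\]
This does not depend on the configuration, and $\ln Z_P$ is convex. For a density $e^{-V}$ with $\mathrm{Hess}\,V\ge1$, the Brascamp-Lieb inequality \cite{BL} bounds the variance of a linear form by the squared norm of its coefficients. Hence
\begin{equation}
\Var\Big(\sum_Xu_XJ_X\tau_X\Big)\le\sum_Xu_X^2 \label{conc}
\end{equation}
for any constants $u_X$, the variance being over disorder and spins together. The same proof applies to the AP system. It also applies to the combined system, which has the configurations of both sectors and partition function $Z_P+Z_{AP}$. Log-concavity of the disorder given a sample has been used for mean-field models by Boursier and Mourrat \cite{BM}.

Now take $n\ge1$ periodic replicas and $n'\ge0$ anti-periodic ones. Let $\Psi$ be a function of their spins with $|\Psi|\le1$. Let $g=g(\Delta)$ be smooth with bounded derivative. Gaussian integration by parts shows that $U/\sqrt K$ has mean $b(1-\rho)$, and by Eq.~(\ref{conc}) its variance is at most one. So if $U_1$ refers to the first periodic replica, $\E[g\langle\Psi U_1\rangle]/\sqrt K$ differs from $b(1-\rho)\E[g\langle\Psi\rangle]$ by at most $(\E|g|^2)^{1/2}$. We integrate the former by parts, using $\partial\Delta/\partial J_X=\beta v_X(\langle\tau_X\rangle_P-\langle\tau_X\rangle_{AP})$. The result is
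\begin{multline}
\Big|\E\big[g\langle\Psi\,\mathcal S\rangle\big]+\E\big[g'\langle\Psi(R_{1,n+1}-R^\times_{1,n'+1})\rangle\big]\Big|\\
\le b^{-1}(\E|g|^2)^{1/2}, \label{GG}
\end{multline}
where $n+1$ and $n'+1$ label new replicas and
\[
\mathcal S=\rho+\sum_{l=2}^nR_{1l}-nR_{1,n+1}+\sum_{j=1}^{n'}R^\times_{1j}-n'R^\times_{1,n'+1}.
\]
For $g=1$ and $n'=0$ these are the Ghirlanda-Guerra identities \cite{GG}. The term in $g'$ is what gives access to $\Delta$.

The choice $n=1$, $n'=0$, $\Psi=1$, $g=\Delta$ gives
\[
\rho-\rho_\times\le\E\big[\Delta(\langle R\rangle-\rho)\big]+\delta/b\le\delta(w+1/b),
\]
which proves (A).

To prove (B), say that two replicas of one sector are in the same state if their overlap exceeds $(R_0+R_1)/2$, and let $I_{ll'}$ be the indicator of this event. In the limit $R$ takes only two values, so the Ghirlanda-Guerra identities hold for every function of $R$. By Panchenko's theorem \cite{Panchenko}, these identities force the limiting overlaps to be ultrametric. Being in the same state is therefore transitive, with probability tending to one.

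Let $\Psi_{n,n'}$ indicate that the $n$ periodic replicas are in distinct states, and likewise the $n'$ anti-periodic ones. Define
\[
\Phi_{n,n'}(\lambda)=\E\big[e^{i\lambda\Delta}\langle\Psi_{n,n'}\rangle\big].
\]
Up to errors vanishing in probability, on the event $\Psi_{n,n'}=1$ we have
\begin{align*}
\mathcal S&=(R_1-R_0)(1-m-nI_{1,n+1}),\\
R_{1,n+1}-R^\times_{1,n'+1}&=(R_1-R_0)I_{1,n+1}.
\end{align*}
Equation (\ref{GG}) with $g=e^{i\lambda\Delta}$ then reads
\[
(n-i\lambda)\,\E\big[g\langle\Psi_{n,n'}I_{1,n+1}\rangle\big]=(1-m)\Phi_{n,n'}+o(1).
\]
By symmetry, any of the $n$ periodic replicas can replace the first. By transitivity, the new replica joins at most one of them. Subtracting these $n$ contributions from $\Phi_{n,n'}$ gives
\begin{equation}
\Phi_{n+1,n'}=\frac{nm-i\lambda}{n-i\lambda}\,\Phi_{n,n'}+o(1). \label{rec}
\end{equation}
This is the sampling rule of the two-parameter Poisson-Dirichlet law \cite{PY}, with an imaginary second parameter. Adding an anti-periodic replica gives the same rule with $n'$ in place of $n$ and $-\lambda$ in place of $\lambda$.

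Start from $\Phi_{1,1}=\E e^{i\lambda\Delta}$ and iterate. We find $\Phi_{n,n}(0)\to m^{2n-2}>0$ and
\begin{gather}
\E e^{i\lambda\Delta}=\frac{\Phi_{n,n}(\lambda)}{\Phi_{n,n}(0)}\,\chi_n(\lambda)+o(1), \label{fact}\\
\chi_n(\lambda)=\prod_{k=1}^{n-1}\frac{1+\lambda^2/k^2}{1+\lambda^2/(mk)^2}.\nonumber
\end{gather}
The ratio in Eq.~(\ref{fact}) is the characteristic function of $\Delta$ conditioned on all $2n$ replicas being in distinct states. The $k$th factor of $\chi_n$ equals $m^2+(1-m^2)/[1+\lambda^2/(mk)^2]$. It is thus the characteristic function of a centered variable with variance $2(m^{-2}-1)/k^2$. By Euler's product, $\chi_n$ tends to the function $\chi$ in Eq.~(\ref{chi}), and the variances sum to the right side of Eq.~(\ref{B}).

Suppose that $\Delta$ converges in law along a subsequence, with limiting characteristic function $\varphi$. Then $\varphi/\chi_n$ is a continuous limit of characteristic functions, so it is one itself, by L\'evy's theorem. The same theorem then applies to $\varphi/\chi$, and this defines $Y$. Finally, if $\liminf\delta$ is finite, then $\Delta$ is tight along a subsequence that attains it. Fatou's lemma gives Eq.~(\ref{B}), and (B) is proved.

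For (C) we first show that the overlap becomes uniform in space. Replace $v_X$ by $v_X(t)=v_X(1-t+t\alpha_X)^{1/2}$. Here $\alpha_X=2^{p-1}$ for a $p$-spin term whose indices all lie at one site, and $\alpha_X=0$ otherwise. The covariance becomes $C_t=(1-t)C_0+tC_1$, with $C_1=M\sum_xf(q_x)$. As in Ref.~\cite{GT}, convexity of $f$ gives
\[
MNf(\bar q)\le C_t\le C_1,
\]
where $\bar q$ is the average of the $q_x$, and there is equality on the diagonal.

Let $\phi(t)=\E\ln Z_P$. By Gaussian comparison, $\phi(t)$ lies between its values for $N$ independent mean-field models of $M$ spins and for one mean-field model of $MN$ spins. Both of these are $MN[\mathcal P+o(1)]$, where $\mathcal P$ is given by the Parisi formula \cite{GT,Parisi}. Gaussian concentration gives $\E|\Delta|=O(\sqrt M)$. So $\phi(t)=MN[\mathcal P+o(1)]$ also holds if $\phi$ refers to the combined system.

For either system, $\phi''$ is the sum of two terms. One is $\beta^2$ times the mean thermal variance of $\sum_X\dot v_XJ_X\tau_X$, which Eq.~(\ref{conc}) bounds. The other is $\beta^2\sum_X\ddot v_Xv_X(t)(1-\E\langle\tau_X\rangle^2)$. Hence $|\phi''|\le CM$ for $t\le1/2$, and Taylor's formula gives $\phi'(0)=o(M)$. On the other hand, integration by parts gives
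\[
\phi'(0)=-\frac{\beta^2M}{2d}\sum_{xy}\E\Big\langle\frac{f(q_x)+f(q_y)}2-f\Big(\frac{q_x\pm q_y}2\Big)\Big\rangle .
\]
The minus sign inside $f$ occurs only on the seam, for replicas in different sectors. Since $f$ is even and strictly convex, $q_x\mp q_y\to0$ in probability on every bond.

In the P system this says that all the $q_x$ agree asymptotically. In the combined system, take two replicas in different sectors and follow a line around the torus. The overlap returns with the opposite sign, so it tends to zero. Two replicas are in different sectors with probability $1/[2\cosh^2(\Delta/2)]$, and therefore
\[
\E\big[\langle R^\times\rangle/\cosh^2(\Delta/2)\big]\to0 .
\]
As $R^\times\ge0$, it follows that $R^\times\to0$ along every subsequence on which $\Delta$ is tight. Only such subsequences matter for (C).

It remains to identify the law of $R$. The function $\E\ln Z_P$ is convex in $c_p$, and its limit is differentiable, with $\partial\mathcal P/\partial c_p=\beta^2c_p(1-\int q^pd\mu)$ \cite{Parisi}. The derivatives therefore converge, so $\E\langle\bar q^{\,p}\rangle\to\int q^pd\mu$ whenever $c_p\neq0$. In particular $\rho\to\rho_*$. Since $0\le R\le1$, we have $w^2\le\rho(1-\rho)$, and Eq.~(\ref{A}) yields Eq.~(\ref{C}).

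Under the further assumptions of (C), any limit law of $|\bar q|$ has moments $(1-m)q_1^p$ for three different values of $p$. This is the case of equality in H\"older's inequality. It forces $|\bar q|\in\{0,q_1\}$, with mass $1-m$ at $q_1$. The hypotheses of (B) then hold with $R_0=0$, which proves (C).

We turn to (D). At fixed $L$, models of this kind were analyzed by Bolthausen and Kistler \cite{BK}. Here we need both sectors together, and estimates that are uniform in $L$. Write $a=1/T_K$ and $Q=2^M$. Then $K=dN$ and $Q^N=e^{a^2K/2}$. By choosing $c$ small we may assume that $K\le e^{\theta a^2}$, with $\theta>0$ as small as required.

A configuration $\omega$ will now mean a sector together with the spins modulo global reversal, so each sector has $Q^N/2$ configurations. Each $U(\omega)=\sum_eh_e$ is a sum of $K$ independent standard Gaussians. Given a second configuration $\omega'$, let $B$ be the set of sites where $\sigma_x'=\pm\sigma_x$. Call $\omega'\ne\omega$ a \emph{neighbor} of $\omega$, written $\omega'\sim\omega$, if $B$ is not empty. On each bond the two configurations use either the same Gaussian or independent ones, and they can share one only if both ends lie in $B$. Call an unshared bond a \emph{defect} if it has at least one end in $B$.

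A neighbor has $r\ge1$ defects. Indeed, with no defects $B$ would be the whole lattice, and following the relative sign around the torus would give the same sector and $\omega'=\omega$. The number $k$ of unshared bonds satisfies $k\ge d|B^c|+r/2$. Deleting the defects leaves at most $r+1$ components. Each lies outside $B$, or lies in $B$ with its relative signs fixed by the choice at one site. The neighbors with $r$ defects thus fall into at most $2\cdot3^{r+1}K^r\le(18K)^r$ classes. Each class has a definite $B$ and at most $Q^{|B^c|}$ members.

Put $\tilde h_e=h_e-U/K$. These variables are independent of $U$. Let $\psi$ solve the lattice Poisson equation
\begin{equation}
\sum_{y:\,|y-x|=1}(\psi_x-\psi_y)=\frac12\sum_{e\ni x}\tilde h_e . \label{Poisson}
\end{equation}
The source sums to zero, and its covariance is at most $d$ times the identity. By Fourier transformation, $\psi_x-\psi_y$ has variance at most $(d/N)\sum_j1/\lambda_j$ on each bond, where the $\lambda_j$ are the nonzero eigenvalues of the lattice Laplacian. This is bounded uniformly in $L$ when $d\ge3$.

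Call $\omega$ \emph{good} if $|\tilde h_e|$ and $|\psi_x-\psi_y|$ are at most $a/16$ on every bond. Goodness is independent of $U$, and its probability tends to one by a union bound. Sum Eq.~(\ref{Poisson}) over $B$, and let $\partial B$ be the set of bonds leaving $B$. For good $\omega$, the sum of $\tilde h_e$ over the bonds inside $B$ is then at most $3a|\partial B|/32$ in modulus, simultaneously for all $B$.

Suppose that $\omega$ is good and $|U-aK|\le a/32$. The $\tilde h_e$ sum to zero, so their sum over the unshared bonds is at least $-3ar/32$. The sum of the $h_e$ over those bonds is therefore at least $ak-ar/8$. Averaging over the $k$ independent Gaussians of $\omega'$ gives
\[
\E\big[e^{a(U'-U)}\,\big|\,h\big]\le e^{-a^2k/2+a^2r/8}\le Q^{-|B^c|}e^{-a^2r/8}.
\]
Summing over the classes, we obtain
\begin{multline}
\sum_{\omega'\sim\omega}\E\big[e^{a(U'-U)+a^2r/16}\,\big|\,h\big]\\
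\le\sum_{r\ge1}\big(18Ke^{-a^2/16}\big)^r\equiv\eta\to0 . \label{key}
\end{multline}

Define $u$ by $u^2=a^2K^2-2K\ln(2a\sqrt{2\pi K})$, so that $0\le aK-u\le a/100$ and $u/aK\to1$. In each sector the levels $z(\omega)=a[U(\omega)-u]$ have mean density
\[
\nu(z)=\exp\Big(-\frac{zu}{aK}-\frac{z^2}{2a^2K}\Big)\to e^{-z}.
\]
For large $M$ we have $\nu\le e^{-z/2}$ when $z\ge0$ and $\nu\le e^{-z}$ when $z\le0$. Also $\nu\ge e^{-z/2}$ on $[-a^2/100,0]$.

Consider the indicators that $\omega$ is good and has its level in one of finitely many disjoint bounded intervals. Each is independent of the family belonging to the other configurations that are not its neighbors. By the Chen-Stein theorem \cite{AGG}, their total variation distance from independent Poisson variables with the same means is at most a constant times $b_1+b_2$. Here $b_1$ sums the products of means over equal or neighboring configurations, and $b_2$ sums the joint expectations over neighboring ones. We have $b_1=O(N/Q)$, and $b_2=O(\eta)$ by Eq.~(\ref{key}) and Markov's inequality.

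The expected number of configurations in these intervals that are not good tends to zero. So the levels of the two sectors converge to independent Poisson processes of intensity $e^{-z}dz$. Apart from a common factor, each partition function is $W=\sum_\omega e^{z(\omega)/m}$. Levels above $A$ occur with probability at most $2e^{-A/2}$. Levels below $-A$ contribute at most $\int_{-\infty}^{-A}e^{z(1/m-1)}dz$ to the mean of $W$. Letting $A\to\infty$, we find that the two sums converge to independent positive $m$-stable variables. Thus $\Delta\to\Lambda$.

For Eq.~(\ref{D}) it suffices to bound $\E|\ln W|^3$ uniformly. Splitting the sum at the level $my$ and using Markov's inequality gives $\Pr(\ln W>y)\le Ce^{-my/2}$. For the lower tail, take $1\le y\le a^2/100$ and count the good configurations with $-y\le z\le1-y$. The mean count is at least $e^{(y-1)/2}/2$, and by Eq.~(\ref{key}) its variance is at most twice its mean. Chebyshev's inequality gives $\Pr(\ln W<-y/m)\le Ce^{-y/2}$. Beyond this range we use $\ln W\ge z(\omega_0)/m$ for one fixed $\omega_0$. By the Cauchy-Schwarz inequality, the remaining contribution to the third moment is at most $C(a^2K)^3e^{-a^2/400}$, which is bounded. This proves Eq.~(\ref{D}).

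At $T=T_K$, measure Boltzmann weights in units of $e^{a^2K}$, their mean total over both sectors. Consider the event that a given periodic $\omega$ is good and has weight between $e^3$ and $e^4$. From the Gaussian density of $U$, the probabilities of these events sum to at least a constant times $(a^2K)^{-1/2}$. Given such an event, all other configurations together have mean weight at most $1+e^4\eta\le2$. With conditional probability at least $1/2$ their weight is at most $4$. The resulting events are disjoint, and on each of them $\Delta\ge3-\ln4>1$. Hence $\delta^2$ is at least a constant times $(MN)^{-1/2}$, which completes the proof of (D).

To prove (E) we first show that a small $\delta$ forces correlations in the two systems to agree. Let $\gamma$ be a self-avoiding path of $\ell$ bonds. Let $\tau_\gamma$ be the product along it of the terms $\tau_e$ corresponding to $S_xS_y$, and let $v$ be a lower bound on their amplitudes. For signs $s_e=\pm1$,
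\[
\sum_s\Big(\prod_{e\in\gamma}s_e\Big)e^{\sum_es_e\tau_e}=(2\sinh1)^\ell\,\tau_\gamma .
\]
In either sector $\langle e^{\sum_es_e\tau_e}\rangle=Z(J^s)/Z(J)\le e^\ell$, where $J^s$ is obtained by adding $s_e/\beta v_e$ to each $J_e$ on the path. The P and AP values of this average therefore differ by at most $e^\ell|\Delta(J^s)-\Delta(J)|$. The Cauchy-Schwarz inequality for a shifted Gaussian measure gives $\E|\Delta(J^s)|\le\delta e^{\ell/(2\beta^2v^2)}$. Consequently
\begin{equation}
\E\big|\langle\tau_\gamma\rangle_P-\langle\tau_\gamma\rangle_{AP}\big|\le2\delta e^{C\ell}, \label{path}
\end{equation}
where $C$ depends only on $\beta v$.

Now fix $k\ge3$, and arrange $k$ evenly spaced cubes of side $\lfloor L/k\rfloor$ in a ring around the anti-periodic direction. Choose $x_i$ uniformly in the $i$th cube. Join $x_i$ to $x_{i+1}$ by a forward path $\gamma_i$ of length $O(L/k)$, with indices taken modulo $k$. Let $\Gamma$ be the average of $\prod_i\langle\tau_{\gamma_i}\rangle$ over the points and the disorder. The paths together cross the seam an odd number of times. The spin correlations have the same law in both systems, so $\Gamma_{AP}=-\Gamma_P$.

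Next we bound $\Gamma_P$ from below. It is the mean of a product of $k$ spin overlaps, the $i$th being taken in the $i$th cube between replicas $i-1$ and $i$. By the hypothesis of (E), the mean square difference between the overlap in a cube and that in the whole torus tends to $\kappa-2\kappa+\kappa=0$. Hence $\Gamma_P=\E\tr G^k+o(1)$, where $G_{xy}=\langle S_xS_y\rangle_P/N$. The matrix $G$ is positive semidefinite with unit trace, so its largest eigenvalue is at least $\tr G^2$. Since $\E\tr G^2\to\kappa$, Jensen's inequality gives $\Gamma_P\ge\kappa^k-o(1)$. Changing the $k$ factors one at a time and using Eq.~(\ref{path}), we find
\[
2\kappa^k-o(1)\le\Gamma_P-\Gamma_{AP}\le2k\,\delta\,e^{C'L/k},
\]
with $C'$ independent of $k$. As $k$ is arbitrary, (E) follows.

It is useful to see, heuristically, where the replica calculation loses $\Lambda$. With $n$ periodic and $n'$ anti-periodic replicas, $\delta^2$ is read off from the $nn'$ term that remains after terms in $n+n'$ have been removed. A stable variable has moments proportional to $\Gamma(1-n/m)/\Gamma(1-n)$, whose logarithm contains $(\pi^2/12)(m^{-2}-1)n^2$. Such factors carry no power of the volume, and in replica theory they arise from summing over saddle points \cite{CPV}. No Parisi block mixes the two sectors, so this term enters as $n^2+n'^2=(n+n')^2-2nn'$. The cross term is exactly Eq.~(\ref{B}). A Gaussian expansion about one saddle point does not contain it. We expect the one-loop result of Ref.~\cite{Moore} to describe the remainder $Y$, but we have not proved this.

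The interface free energy also fails to measure the cost of a droplet in this phase. Consider the setting of (D) with $m<1$. With probability tending to one, the sum inside Eq.~(\ref{key}) is at most one for the sampled configuration. Since $\beta\ge a$, its neighbors with $r$ defects then have total relative weight at most $e^{-\beta ar/16}$, for all $r$ at once. Every reversed droplet therefore costs at least a fixed amount per unit area, although $\delta$ stays bounded. The system responds to the new boundary condition by moving to an unrelated state, without forming a wall.

We have not shown that a 1RSB phase exists when $L\to\infty$ at fixed $M$. In that limit (B) and (E) are statements about such a phase if it is present, and we have no general upper bound on $Y$. What is established is that the exponential law cannot hold in the phase for which it was derived, so it gives no evidence against that phase. The results also provide a test for simulations. In a 1RSB phase of the kind described in (B), the distribution of $\beta(F_{AP}-F_P)$ must contain the factor in Eq.~(\ref{chi}), with the same $m$ as the overlap distribution.

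\end{document}
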